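\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Hermite--Pad\'{e} approximation in Jordan pairs\\ and integrability}
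\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the non-commutative Hermite--Pad\'{e} problem, together with its integrable structure, from associative coefficients to coefficients in a Jordan pair, that is, in a $3$-graded Lie algebra. The problem is solved by a block quasideterminant, and the solution satisfies a multidimensional discrete Toda system written in Lie brackets only. For associative algebras we recover the non-commutative Hirota system with the Paszkowski constraint, without assuming perfectness. The new cases include octonions, Jordan algebras, and the types $E_6$ and $E_7$, where the constraint has $27$ and $56$ terms. We prove that the system implies compatibility of its linear problem, that its solutions in the orthant with an explicit vanishing condition are in bijection with perfect series, and that every solution on the whole lattice comes from a two-point version of the problem.
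\end{abstract}
\maketitle

\section{Introduction}
The approximants of Hermite~\cite{Hermite}, whose formal theory is due to Mahler~\cite{Mahler}, form a table in which neighbouring entries are tied by non-linear recurrences~\cite{Paszkowski}. These recurrences are integrable. They have zero curvature representations~\cite{VanAssche,ADV}, they give a multidimensional version of the discrete-time Toda lattice~\cite{ADMV}, and they amount to Hirota's equation~\cite{Hirota} with one more bilinear relation, the Paszkowski constraint~\cite{DS}.

Doliwa~\cite{Doliwa} carried this picture over to series with coefficients in a division ring. He solved the type I problem by quasideterminants~\cite{GGRW} and showed that the solution satisfies Nimmo's non-commutative Hirota system~\cite{Nimmo}. For perfect systems of series he derived the non-commutative Paszkowski constraint, and he asked whether that hypothesis can be dropped. The parallel theory of non-commutative multiple (bi-)orthogonal polynomials is given in~\cite{Doliwa-MBOP}. Both works rely on associativity of the coefficients. On the other hand, Toda chains and their superposition formulas are known to make sense in Jordan algebras and triple systems~\cite{SY,Adler}, and vector~\cite{GMR} and Pfaffian~\cite{Chang} approximants have separate theories of their own.

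In this paper we show that the link between Hermite--Pad\'{e} approximation and integrability needs only a Lie algebra with several commuting $3$-gradings. The coefficients of the series then lie in a Jordan pair~\cite{Loos}, which may be infinite-dimensional, or exceptional and so not realizable by matrices over an associative ring. In this generality we prove the following.
\begin{itemize}
\item The approximants solve an explicit discrete Toda system (Theorem~\ref{th:Toda}). In every minuscule representation they satisfy the Paszkowski constraint in exactly the form found in~\cite{Doliwa} (Theorem~\ref{th:Pasz}). Only the entries of the table next to a given one need to be non-degenerate.
\item The non-linear system is sufficient for compatibility of the linear problem (Theorem~\ref{th:flat}).
\item The construction is exhaustive, both in the orthant (Theorem~\ref{th:orthant}) and on the whole lattice (Theorem~\ref{th:general}).
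\end{itemize}
The problem of~\cite{Doliwa} is the case of the matrix Lie algebra graded by its diagonal matrix units. To our knowledge neither the approximation problem nor the multidimensional system has been considered for general Jordan pairs.

Several of our tools are known. Collecting the approximants into the solution of a factorization problem goes back to~\cite{Mahler,VAGK}; see also~\cite{ManoTsuda}. A commutative prototype of Theorem~\ref{th:orthant} is in~\cite{ADV}. Lax matrices of the shape $e^a x^h e^{-b}$ with minuscule $h$ occur in the theory of Baxter operators~\cite{CGY}. The description of a common filtration of two $3$-gradings by a commutator is due to Bertram and Neeb~\cite{BN}, and the wave function at infinity used in Theorem~\ref{th:general} follows the idea of Sato theory~\cite{DKJM}.

Section~\ref{sec:prel} recalls the associative result and prepares three lemmas on loops. In Section~\ref{sec:HP} we pose and solve the approximation problem, derive the Toda system and the constraint, and give examples. Section~\ref{sec:int} treats integrability and the two converse theorems. We close with open problems.

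\section{Preliminaries}\label{sec:prel}
\subsection{The non-commutative Hirota system and the Paszkowski constraint}
We write $n=\sum_j n_je_j\in\ZZ^m$ and $|n|=\sum_j n_j$. Our multi-index is that of~\cite{Doliwa} shifted by $(1,\dots,1)$. Given series $\varphi_1,\dots,\varphi_m$ over a division ring, let $\bpsi(n)$ be the column of polynomials with
\begin{equation}\label{eq:typeI}
\deg\psi_k<n_k,\qquad \varphi_1\psi_1+\dots+\varphi_m\psi_m=x^{|n|-1}+O(x^{|n|}),
\end{equation}
and let $[\rho^k(n)]^{-1}$ be the coefficient of $x^{n_k-1}$ in $\psi_k$. It is shown in~\cite{Doliwa} that $U_{ij}(n)=-\rho^i(n)[\rho^i(n-e_j)]^{-1}$ satisfy the Hirota system
\begin{equation}\label{eq:Hirota}
U_{ij}+U_{ji}=0,\qquad U_{ij}+U_{jk}+U_{ki}=0,\qquad i,j,k\ \text{distinct},
\end{equation}
and that, if the whole table is non-degenerate, then
\begin{equation}\label{eq:Pasz}
x\bpsi(n)=\sum_{j=1}^m\bpsi(n+e_j)\,\rho^j(n+e_j)[\rho^j(n)]^{-1},\qquad
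1=\sum_{j=1}^m\rho^j(n+e_j)[\rho^j(n)]^{-1}.
\end{equation}

\subsection{Euler elements}
Let $V$ be a vector space, of any dimension, over a field $\Bbbk$ of characteristic zero. We equip it with a family of linear maps $\phi\colon V^{\otimes k}\to V^{\otimes l}$, called structure tensors, and put $\cA=\End V$. An invertible $g\in\cA$ is an \emph{automorphism} if $\phi\, g^{\otimes k}=g^{\otimes l}\phi$ for all $\phi$. The infinitesimal form of this condition defines the Lie algebra $\g\subset\cA$ of \emph{derivations}.

\begin{Def}
A derivation $h$ is an \emph{Euler element} if it is diagonalizable on $V$ with finitely many eigenvalues, all integers, and $\ad h$ has on $\g$ no eigenvalues other than $-1,0,1$.
\end{Def}
We then write $\g=\g_-\oplus\g_0\oplus\g_+$ and $\xi=\xi_-+\xi_0+\xi_+$. The subalgebras $\g_\pm$ are abelian and consist of nilpotent operators. With the triple product $[[a,b],c]$ they form a Jordan pair. For $a\in\g_+$, $b\in\g_-$ and $\xi\in\g$ we have
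\begin{equation}\label{eq:rules}
x^h\xi x^{-h}=x^{-1}\xi_-+\xi_0+x\xi_+,\qquad e^ahe^{-a}=h-a,\qquad e^bhe^{-b}=h+b.
\end{equation}

Throughout the paper we fix commuting Euler elements $h_1,\dots,h_m$, and put $h_n=\sum_jn_jh_j$. A superscript $j$, as in $\g^j_\pm$ or $\xi^j_0$, refers to the grading by $h_j$. The joint eigenspaces are denoted by $V_\lambda$ and $\g_\alpha$, where $\lambda\in\ZZ^m$ and $\alpha\in\{-1,0,1\}^m$. Only finitely many of them are non-zero.

\begin{Ex}\label{ex:ass}
Let $\bA$ be a unital associative algebra, and let $V=\bA^m$ with the right multiplications as structure tensors. Then $\g=M_m(\bA)$, and we take $h_j=E_{jj}$.
\end{Ex}

\begin{Ex}\label{ex:Lie}
Let $V$ be a Lie algebra with its bracket as the structure tensor. Let $h_j=\ad H_j$, where the $H_j$ commute and each defines a $3$-grading of $V$. A derivation $\delta$ with $[h_j,\delta]=k\delta$ satisfies $k\delta=-\ad(\delta H_j)$. Hence the $h_j$ are Euler elements, and $\g^j_\pm$ can be identified with the corresponding eigenspaces in $V$. Every Jordan pair is of the form $(\g^1_+,\g^1_-)$ by the Tits--Kantor--Koecher construction. If $V$ is graded by a finite root system, one can take for the $H_j$ the Weyl orbit of a minuscule coweight.
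\end{Ex}

\begin{Ex}\label{ex:min}
Let $V$ be a minuscule module, with weights $\varpi_1,\dots,\varpi_m$, of a simply laced complex simple Lie algebra $\mathfrak s$ with roots of squared length $2$. Take the Casimir tensor $\sum_a t_a\otimes t^a\in\End(V\otimes V)$ as the structure tensor. An operator that preserves it normalizes $\mathfrak s$, so $\g=\mathfrak s\oplus\CC$ by Schur's lemma. Let $h_j$ act on the line of weight $\varpi_i$ by the integer $1-\frac12|\varpi_i-\varpi_j|^2$. Up to a scalar operator this is the coweight $\varpi_j$, so it is an Euler element. For $E_6$ and $E_7$ we have $m=27$ and $m=56$, and $\g^1_+$ has dimension $16$ and $27$.
\end{Ex}

\subsection{Loops}
The definition of an automorphism applies to formal series in a central variable $x$ with coefficients in $\cA$. We use three groups of automorphisms:
\begin{itemize}
\item $\cG$, those which are units of $\cA[x,x^{-1}]$;
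\item $\cG_0$, those which are units of $\cA[[x]]$;
\item $\cG_\infty=\exp(x^{-1}\g[[x^{-1}]])$, those of the form $W=1+u/x+O(x^{-2})$.
\end{itemize}
In the last case we call $u=\res W\in\g$ the residue. We write $\dot g=x\,dg/dx$. For an automorphism $g$ the series $\dot gg^{-1}$ has coefficients in $\g$. The commutator condition in the first lemma is that of~\cite[Corollary 1.7]{BN}.

\begin{Lem}\label{lem:flag}
For Euler elements $A,A'$ we have $x^{-A}x^{A'}\in\cG_0$ if and only if $[A,A']=A-A'$.
\end{Lem}
\begin{proof}
Use the grading by $A$. The commutator condition says that $c=A'-A$ lies in $\g_-$. In that case $A'=e^cAe^{-c}$, and $S=x^{-A}x^{A'}$ equals $e^{xc}e^{-c}\in\cG_0$. Conversely, if $S\in\cG_0$, then $\dot SS^{-1}=x^{-1}A'_++(A'_0-A)+xA'_-$ is $O(x)$, so $c\in\g_-$.
\end{proof}

\begin{Lem}\label{lem:step}
Let $h$ be an Euler element, $a\in\g_+$, $b\in\g_-$, and $L=e^ax^he^{-b}$.
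\begin{enumerate}
\item[(i)] Let $W\in\cG_\infty$ have residue $u$ with $u_-=b$. Then $W'=x^{-h}WL\in\cG_\infty$, and its residue $u'$ satisfies $u'_+=a$, $u'_0=u_0+[b,a]$. Replacing $W$ by $We^{c/x^2}$, $c\in\g$, adds $c_-$ to $u'$.
\item[(ii)] Let $W'\in\cG_\infty$ have residue $u'$ with $u'_+=a$. Then $W=x^hW'L^{-1}\in\cG_\infty$, and its residue $u$ satisfies $u_-=b$, $u_0=u'_0-[b,a]$. Replacing $W'$ by $W'e^{c/x^2}$ adds $c_+$ to $u$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $W=e^{b/x}\exp\bigl((u_0+u_+)/x+v/x^2+\cdots\bigr)$. By~\eqref{eq:rules},
\[
W'=e^b\exp\bigl((u_0+v_-)/x+O(x^{-2})\bigr)\,e^{a/x}e^{-b}.
\]
Thus $W'\in\cG_\infty$ and $u'=e^{\ad b}(a+u_0)+v_-$. The replacement adds $c$ to $v$, which proves (i). Part (ii) is (i) applied to $-h$ and $L^{-1}$.
\end{proof}

\begin{Lem}\label{lem:Lax}
Let $h,h'$ be Euler elements, and let $L\in\cG$ lie in $\cG_0x^{h'}\cG_0$. Suppose that $WL=x^hW'$, where $W,W'\in\cG_\infty$ have residues $u,u'$. Then, in the grading by $h$,
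\[
L=e^{u'_+}x^he^{-u_-},\qquad u'_0-u_0=[u_-,u'_+].
\]
\end{Lem}
\begin{proof}
Write $L=R_1x^{h'}R_2$ with $R_1,R_2\in\cG_0$. The Laurent polynomial $\dot LL^{-1}$ has the two expansions
\begin{align*}
\dot LL^{-1}&=\dot R_1R_1^{-1}+R_1\bigl(h'+x^{h'}\dot R_2R_2^{-1}x^{-h'}\bigr)R_1^{-1}\\
&=-W^{-1}\dot W+W^{-1}\bigl(h+x^h\dot W'W'^{-1}x^{-h}\bigr)W.
\end{align*}
Here $\dot R_2R_2^{-1}\in x\g[[x]]$ and $\dot W'W'^{-1}=-u'/x+O(x^{-2})$. By~\eqref{eq:rules} the first line is regular at $0$, and the second is $h-u'_++O(x^{-1})$. Hence $\dot LL^{-1}=h-u'_+$ is constant, and $L=e^{u'_+}x^he^{-u_-}C$ with $C$ independent of $x$. By Lemma~\ref{lem:step}(i) we have $W'C^{-1}\in\cG_\infty$, so $C=1$. The same lemma gives the formula for $u'_0-u_0$.
\end{proof}

\section{Hermite--Pad\'{e} approximants in Jordan pairs}\label{sec:HP}
\subsection{Formulation of the problem}
From now on $h=h_1$, and subscripts $\pm,0$ without a superscript refer to its grading. The object to be approximated is a series
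\[
f(x)=\sum_{k\geq0}f_kx^k,\qquad f_k\in\g_+ .
\]
\begin{Def}
Let $n\in\ZZ^m_{\geq0}$ and $N=|n|$. A \emph{Hermite--Pad\'{e} form of index $n$} is a Laurent polynomial $Y\in V[x,x^{-1}]$ whose weight components satisfy
\begin{equation}\label{eq:problem}
\deg Y_\lambda\leq\lambda\cdot n,\qquad (e^{-f}Y)_\lambda=O(x^{N\lambda_1})\quad\text{at }x=0.
\end{equation}
\end{Def}
In Example~\ref{ex:ass} put $f=-\sum_{k\geq2}\varphi_kE_{1k}$. Then~\eqref{eq:problem} asks for polynomials with $\deg Y_k\leq n_k$ and $Y_1+\sum_{k\geq 2}\varphi_kY_k=O(x^N)$. This is the type I problem with the series divided on the left by $\varphi_1$. Taking for the $h_j$ all diagonal idempotents of a fixed higher rank gives problems of mixed type and of type II. In Example~\ref{ex:Lie} the conditions at zero read
\[
Y_-=O(x^{-N}),\quad Y_0-[f,Y_-]=O(1),\quad Y_+-[f,Y_0]+\tfrac12[f,[f,Y_-]]=O(x^N).
\]

\subsection{Solution of the problem}
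Write $e^{-f}=\sum_sF_sx^s$, with $F_s=0$ for $s<0$ and with blocks $F_s^{\kappa\lambda}\colon V_\lambda\to V_\kappa$. Let $d$ be the least eigenvalue of $h_1,\dots,h_m$ on $V$. Define the finite block Toeplitz matrix
\[
\cT(n)=\bigl(F^{\kappa\lambda}_{l-k}\bigr),\qquad
\begin{array}{ll}\text{rows }(\kappa,l):&Nd\leq l<N\kappa_1,\\ \text{columns }(\lambda,k):&Nd\leq k<\lambda\cdot n.\end{array}
\]
Let $\mathcal C(n)$ be the column whose entry $(\kappa,l)$ is the $V_\kappa$-component of the coefficient of $x^l$ in $e^{-f}x^{h_n}$. Let $\mathcal X(x)$ be the row whose entry $(\lambda,k)$ is $x^k$ times the inclusion of $V_\lambda$ in $V$. We call $n$ \emph{normal} if $\cT(n)$ is invertible, and we call $f$ \emph{perfect} if all $n\in\ZZ^m_{\geq0}$ are normal.

\begin{Prop}\label{prop:solution}
The index $n$ is normal if and only if there is $\Psi(n)\in\cG$ such that
\begin{equation}\label{eq:RH}
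W(n):=x^{-h_n}\Psi(n)\in\cG_\infty,\qquad R(n):=x^{-Nh}e^{-f}\Psi(n)\in\cG_0.
\end{equation}
Such a $\Psi(n)$ is unique, and it is the quasideterminant
\begin{equation}\label{eq:qdet}
\Psi(n)=\begin{vmatrix}\cT(n)&\mathcal C(n)\\ \mathcal X(x)&\boxed{x^{h_n}}\end{vmatrix}
=x^{h_n}-\mathcal X(x)\,\cT(n)^{-1}\mathcal C(n).
\end{equation}
The forms of index $n$ are then exactly $\Psi(n)v$ with $v\in V$.
\end{Prop}
\begin{proof}
Put $\cM=e^fx^{Nh}V[[x]]$ and $\cN=x^{h_n}x^{-1}V[x^{-1}]$, so that the forms make up $\cM\cap x\cN$. We have $\cM\subset x^{Nd}V[[x]]$ and $\cN\supset x^{Nd-1}V[x^{-1}]$. The matrix $\cT(n)$ represents the natural map $\cN\cap x^{Nd}V[[x]]\to x^{Nd}V[[x]]/\cM$. Hence $n$ is normal if and only if
\begin{equation}\label{eq:split}
V((x))=\cM\oplus\cN.
\end{equation}
If~\eqref{eq:RH} holds, then $\cM=\Psi V[[x]]$ and $\cN=\Psi x^{-1}V[x^{-1}]$, which gives~\eqref{eq:split}. Two solutions of~\eqref{eq:RH} differ by a Laurent polynomial which is regular at $0$ and equal to $1$ at infinity, so they coincide.

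Now assume~\eqref{eq:split} and define $\Psi$ by~\eqref{eq:qdet}. Then $W=1+O(x^{-1})$ and $R\in\cA[[x]]$. Subtracting from a form the element $\Psi v$ with the same top coefficients leaves an element of $\cM\cap\cN=0$. So $\cM\cap x\cN=\Psi V$. Multiplying~\eqref{eq:split} by $x$ and intersecting with $\cM$ gives $\cM=x\cM\oplus\Psi V$. This means that $R|_{x=0}$ is bijective, so $R$ is a unit of $\cA[[x]]$.

Choose $s$ with $x^sV\subset\cM$. For $v\in V$ write $x^sW^{-1}x^{-h_n}v=p+q$, where $p\in V[x]$ and $q\in x^{-1}V[[x^{-1}]]$. The Laurent polynomial $x^sv-\Psi p=x^{h_n}Wq$ lies in $\cM\cap\cN$, so $q=0$. Thus $\Psi^{-1}=W^{-1}x^{-h_n}$ is a Laurent polynomial. Finally, for each structure tensor,
\[
(\Psi^{-1})^{\otimes l}\phi\,\Psi^{\otimes k}=(R^{-1})^{\otimes l}\phi\,R^{\otimes k}=(W^{-1})^{\otimes l}\phi\,W^{\otimes k}.
\]
This Laurent polynomial is regular at $0$ and tends to $\phi$ at infinity, so it equals $\phi$. Hence $\Psi$, $W$ and $R$ are automorphisms.
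\end{proof}

We write $R_0(n)=R(n)|_{x=0}$. The forms give rational approximants to $f$, with a numerator and a denominator modelled on those of~\cite{BN}.

\begin{Cor}
Let $n$ be normal and $g=\Psi(n)R_0(n)^{-1}$. Define $P=x^N(g^{-1}hg)_+$, and $Q\xi=x^N(g^{-1}\xi g)_+$ for $\xi\in\g_+$. Then $P$ and $Q$ are polynomials, $Q(0)=1$, and
\[
Qf-P=O(x^{N+1}),\qquad \deg P\leq N,\qquad \deg Q|_{\g_\alpha}\leq N-\alpha\cdot n\quad(\alpha_1=1).
\]
\end{Cor}
\begin{proof}
We have $g^{-1}=r\,x^{-Nh}e^{-f}$ with $r=R_0R^{-1}=1+O(x)$. Therefore $Q\xi=(r\xi r^{-1})_+$. Since $h-f=e^fhe^{-f}$, also $P-Qf=x^N(rhr^{-1})_+=O(x^{N+1})$. The degree bounds follow from $g^{-1}=R_0W^{-1}x^{-h_n}$.
\end{proof}

The next proposition shows that perfect series are plentiful. It applies to Example~\ref{ex:min}, and to Weyl orbits of coweights in the finite-dimensional case of Example~\ref{ex:Lie}.

\begin{Prop}\label{prop:generic}
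Let $\Bbbk$ be $\mathbb R$ or $\CC$, and $\dim V<\infty$. Assume that the $h_j$ are conjugate under the identity component $G$ of the automorphism group of $V\otimes\CC$. Then for each $n$ the polynomial $\det\cT(n)$ in the coefficients of $f$ is not identically zero. Thus $f$ is perfect outside countably many proper algebraic subsets.
\end{Prop}
\begin{proof}
We may take $\Bbbk=\CC$. Let $Z\subset G$ be the centralizer of $h$. The product map $\exp\g_+\times Z\times\exp\g_-\to G$ is an isomorphism onto a Zariski open set $\Omega$~\cite[Proposition 2.1.8]{CGP}.

For $g_1,\dots,g_N\in G$ put $\Pi_k=g_1x^h\cdots g_kx^h$. The subspaces $\Pi_NV[[x]]$ lie between two fixed subspaces of the form $x^sV[[x]]$, and have constant codimension in the larger one. So $V((x))=\Pi_NV[[x]]\oplus\cN$ is an open condition on $G^N$. By the conjugacy assumption we can arrange $\Pi_N\in x^{h_n}G$, and then the condition holds. As $G$ is irreducible, it holds for some $g_1,\dots,g_N\in\Omega$.

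For such a choice we claim that $\Pi_k=e^{f}x^{kh}p$ for some $f\in\g_+[[x]]$ and $p\in G(\CC[[x]])$ with $p(0)\in Z$. This is clear for $k=0$. If it holds for $k$, then $p(0)g_{k+1}\in\Omega$, so $pg_{k+1}=e^aze^b$ with series $a,z,b$ in $\g_+,Z,\g_-$. Then $\Pi_{k+1}=e^{f+x^ka}x^{(k+1)h}ze^{xb}$, as required. For $k=N$ we obtain a series $f$ satisfying~\eqref{eq:split}.
\end{proof}

\subsection{The multidimensional Toda system}
For a $\g$-valued function $u$ on a subset of $\ZZ^m$ put
\[
A_j(n)=h_j-u(n+e_j)^j_+,\qquad B_j(n)=h_j+u(n-e_j)^j_-.
\]
\begin{Def}
The \emph{Toda system} of $h_1,\dots,h_m$ consists of the equations
\begin{align}
\bigl(u(n+e_j)-u(n)\bigr)^j_0&=\bigl[u(n)^j_-,\,u(n+e_j)^j_+\bigr],\label{eq:T1}\\
[A_i(n),A_j(n)]&=A_i(n)-A_j(n),\label{eq:T2}\\
[B_i(n),B_j(n)]&=B_j(n)-B_i(n),\label{eq:T3}
\end{align}
for all $j$ and all $i\neq j$. Each equation is imposed when $n$ and the shifted points occurring in it lie in the domain of $u$. The \emph{linear problem} of the system is
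\begin{equation}\label{eq:lin}
\Psi(n+e_j)=\Psi(n)L_j(n),\qquad L_j(n)=\exp\bigl(u(n+e_j)^j_+\bigr)\,x^{h_j}\exp\bigl(-u(n)^j_-\bigr).
\end{equation}
\end{Def}
By~\eqref{eq:rules} the $A_j$ and $B_j$ are Euler elements, and
\begin{equation}\label{eq:LAB}
L_j(n)=x^{A_j(n)}C=C\,x^{B_j(n+e_j)},\qquad C=L_j(n)|_{x=1}.
\end{equation}
Lemma~\ref{lem:flag}, applied to the $A_j$ and to the $-B_j$, therefore gives
\begin{equation}\label{eq:equiv}
\begin{split}
\eqref{eq:T2}&\iff L_j(n)^{-1}L_i(n)\in\cG_0,\\
\eqref{eq:T3}&\iff L_i(n-e_i)L_j(n-e_j)^{-1}\in\cG_0.
\end{split}
\end{equation}

\begin{Th}\label{th:Toda}
For every series $f$, the function $u(n)=\res W(n)$ solves the Toda system on the set of normal indices. The quasideterminants~\eqref{eq:qdet} solve its linear problem.
\end{Th}
\begin{proof}
Let $n$ and $n+e_j$ be normal, and $L=\Psi(n)^{-1}\Psi(n+e_j)\in\cG$. By~\eqref{eq:RH},
\[
L=R(n)^{-1}x^hR(n+e_j),\qquad W(n)L=x^{h_j}W(n+e_j).
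\]
Lemma~\ref{lem:Lax} gives $L=L_j(n)$ and~\eqref{eq:T1}. The two products in~\eqref{eq:equiv} are equal to $R(n+e_j)^{-1}R(n+e_i)$ and $R(n-e_i)^{-1}R(n-e_j)$, so they lie in $\cG_0$.
\end{proof}

\begin{Rem}
The solution $\Psi(n)$ depends only on $h_n$ and $|n|$. In Example~\ref{ex:min} it therefore lives on a lattice of rank $\operatorname{rank}\mathfrak s+1$.
\end{Rem}

\subsection{The Paszkowski constraint}
In this subsection we assume that
\begin{equation}\label{eq:minuscule}
\text{each $h_j$ has largest eigenvalue $1$, and}\quad V=\bigoplus_{j=1}^m\ker(h_j-1).
\end{equation}
This holds in Examples~\ref{ex:ass} and~\ref{ex:min}. Let $\iota_j$ and $\pi_j$ be the inclusion of the $j$th summand and the projection onto it. For normal $n$ define
\begin{gather*}
\rho^j(n+e_j)=\pi_1R_0(n)\iota_j,\qquad \sigma_j(n)=\pi_jR_0(n)^{-1}\iota_1,\\
\bpsi(n)=x^{-1}\Psi(n)R_0(n)^{-1}\iota_1.
\end{gather*}

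\begin{Th}\label{th:Pasz}
Assume~\eqref{eq:minuscule}. If $n$ and $n+e_j$ are normal, then $\rho^j(n+e_j)$ is invertible with inverse $\sigma_j(n+e_j)$. If $n$ and all $n\pm e_j$ are normal, then both identities~\eqref{eq:Pasz} hold at $n$.
\end{Th}
\begin{proof}
Put $n'=n+e_j$ and $L_j(n)=e^ax^{h_j}e^{-b}$. Since $1$ is the largest eigenvalue of $h_j$, we have $e^a\iota_j=\iota_j$ and $\pi_je^{-b}=\pi_j$. Moreover $x^{1-h_j}$ is a polynomial with value $\iota_j\pi_j$ at $x=0$. From $x^hR(n')=R(n)L_j(n)$ we get
\begin{align*}
\pi_1R(n)e^a&=\pi_1R(n')e^bx^{1-h_j},\\
\pi_je^{-a}R(n)^{-1}&=\pi_jR(n')^{-1}x^{1-h},\\
e^{-b}R(n')^{-1}\iota_1&=x^{1-h_j}e^{-a}R(n)^{-1}\iota_1.
\end{align*}
Set $x=0$. The first line shows that $\pi_1R_0(n)e^a$ factors through $\pi_j$, and the third that $e^{-b}R_0(n')^{-1}\iota_1$ factors through $\iota_j$. Hence
\begin{equation}\label{eq:abc}
\begin{gathered}
\pi_1R_0(n)e^a=\rho^j(n')\pi_j,\qquad \pi_je^{-a}R_0(n)^{-1}=\sigma_j(n')\pi_1,\\
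R_0(n')^{-1}\iota_1=e^b\iota_j\sigma_j(n').
\end{gathered}
\end{equation}
By the first two identities, $\rho^j(n')$ and $\sigma_j(n')$ are mutually inverse. By the third,
\[
\bpsi(n')=x^{-1}\Psi(n)e^ax^{h_j}\iota_j\sigma_j(n')=\Psi(n)\iota_j\sigma_j(n'),
\]
so $\Psi(n)\iota_j=\bpsi(n')\rho^j(n')$. It remains to insert $1=\sum_j\iota_j\pi_j$ in front of $R_0(n)^{-1}$ in the equalities $x\bpsi(n)=\Psi(n)R_0(n)^{-1}\iota_1$ and $1=\pi_1R_0(n)R_0(n)^{-1}\iota_1$, and to use $\sigma_j(n)=[\rho^j(n)]^{-1}$.
\end{proof}
For the smallest modules of $E_6$ and $E_7$ the $\rho^j$ are scalars, and~\eqref{eq:Pasz} has $27$ and $56$ terms.

\subsection{Comparison with the associative case}
In Example~\ref{ex:ass}, $\cT(n)$ is the square Toeplitz matrix of~\cite{Doliwa} for $\varphi_1=1$. By~\eqref{eq:RH}, for $n\neq0$ the column $\bpsi(n)$ satisfies~\eqref{eq:typeI} and has leading coefficients $\sigma_k(n)$. So our $\bpsi$ and $\rho^j$ agree with those of Section~\ref{sec:prel}. The first and third identities in~\eqref{eq:abc} express the off-diagonal entries of $u$ in two ways:
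\[
u_{ij}(n)=-[\rho^i(n)]^{-1}\rho^j(n+e_j-e_i)=[\rho^i(n+e_j)]^{-1}\rho^j(n+e_j).
\]
Their equality is $U_{ij}+U_{ji}=0$. The $(i,j)$ entry of~\eqref{eq:T1} in the direction $k$ is the discrete Darboux equation
\begin{equation}\label{eq:Darboux}
u_{ij}(n+e_k)=u_{ij}(n)+u_{ik}(n)\,u_{kj}(n+e_k).
\end{equation}
Substituting the second expression for $u$ turns it into $1=U_{ik}U_{jk}^{-1}+U_{ij}U_{kj}^{-1}$ at the point $n+e_j+e_k$. This is the second equation in~\eqref{eq:Hirota}. Theorems~\ref{th:Toda} and~\ref{th:Pasz} thus contain~\eqref{eq:Hirota} and~\eqref{eq:Pasz}, with neither a division ring nor perfectness required.

\begin{Rem}
In the associative case the local form of~\eqref{eq:Pasz} holds in every characteristic, and without dividing by $\varphi_1$. Indeed, the difference of the two sides of the first identity has degrees less than $n_k$, and its combination with the $\varphi_k$ is $O(x^{|n|})$. It therefore vanishes when the Toeplitz matrix of index $n$ is invertible. The coefficient of $x^{|n|}$ then gives the second identity.
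\end{Rem}

\subsection{Non-associative examples}
\begin{Ex}
Let $\OO$ be a unital alternative algebra, for instance the real octonions. There is a Lie algebra $\mathfrak{sl}_3(\OO)$ graded by $A_2$, with root elements $E_{ij}(a)$, $a\in\OO$, such that $[E_{ij}(a),E_{jk}(b)]=E_{ik}(ab)$ for distinct $i,j,k$~\cite{BM}. For the octonions it is a real form of $E_6$. In Example~\ref{ex:Lie} take $m=3$, with $h_j$ acting on $E_{kl}(a)$ by $\delta_{jk}-\delta_{jl}$. Then $f$ is a pair of $\OO$-valued series. Write $u=u_\circ+\sum_{i\neq j}E_{ij}(u_{ij})$, where $u_\circ$ has weight zero. Equation~\eqref{eq:T1} consists of~\eqref{eq:Darboux} and
\[
u_\circ(n+e_k)-u_\circ(n)=\sum_{i\neq k}\bigl[E_{ik}(u_{ik}(n)),E_{ki}(u_{ki}(n+e_k))\bigr].
\]
Equations~\eqref{eq:T2} and~\eqref{eq:T3} give
\begin{gather*}
u_{ij}(n+e_i)\,u_{ji}(n+e_j)=1,\qquad u_{ij}(n+e_i)\,u_{jk}(n+e_j)=-u_{ik}(n+e_i),\\
u_{ki}(n-e_i)\,u_{ij}(n-e_j)=u_{kj}(n-e_j).
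\end{gather*}
This is an octonionic version of the three-dimensional Hirota--Paszkowski system. The example does not extend to $m\geq4$, because Lie algebras graded by $A_{m-1}$ then have associative coordinates~\cite{BM}.
\end{Ex}

\begin{Ex}
Let $J$ be a unital Jordan algebra, possibly the Albert algebra, with quadratic operators $\mathsf U_a$. In its Tits--Kantor--Koecher algebra we have $\g_+=J$, $\g_-=\bar J$ and $[[a,\bar b],a]=2\mathsf U_ab$. Take $m=2$, $h_2=-h_1$, and write $u=a+u_0+\bar b$. Equation~\eqref{eq:T2} is $[a(n+e_1),\bar b(n+e_2)]=2h$, that is, $b(n+e_2)=a(n+e_1)^{-1}$. Summing~\eqref{eq:T1} around a square eliminates $u_0$:
\[
\bigl[a(n+e_1),\,\bar b(n+e_1+e_2)-\bar b(n)\bigr]=\bigl[a(n)-a(n+e_1+e_2),\,\bar b(n+e_2)\bigr].
\]
Taking the bracket with $a(n+e_1)$ and shifting $n$, we obtain
\[
a(n+e_2)-a(n-e_1)=\mathsf U_{a(n)}\bigl(a(n-e_2)^{-1}-a(n+e_1)^{-1}\bigr).
\]
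This is a discrete-time Jordan Toda lattice; compare~\cite{SY,Adler}. By Theorem~\ref{th:Toda} it is solved by the Pad\'{e} table of a $J$-valued series.
\end{Ex}

\section{Integrability of the Toda system and its general solution}\label{sec:int}
\subsection{Compatibility of the linear problem}
In this section $u$ is an arbitrary solution of the system, and no invertibility assumption is made.

\begin{Th}\label{th:flat}
Let $u$ solve the Toda system on the square with vertices $n$, $n+e_i$, $n+e_j$, $n+e_i+e_j$. Then
\[
L_i(n)L_j(n+e_i)=L_j(n)L_i(n+e_j).
\]
\end{Th}
\begin{proof}
Denote the values at the four vertices by $u,u^i,u^j,u^{ij}$. Put $L_i=L_i(n)$, $L_j=L_j(n)$, $L'_i=L_i(n+e_j)$ and $L'_j=L_j(n+e_i)$. In this proof double subscripts give the degrees with respect to $(h_i,h_j)$, and $*$ stands for the sum over all three degrees. We must show that $\Lambda=L_j^{-1}L_iL'_j$ equals $L'_i$.

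For $c\in\g$ set
\[
W^i=e^{u^i/x}e^{c/x^2},\qquad W=x^{h_i}W^iL_i^{-1},\qquad W^{ij}=x^{-h_j}W^iL'_j.
\]
By Lemma~\ref{lem:step} and~\eqref{eq:T1}, both $W$ and $W^{ij}$ lie in $\cG_\infty$. Moreover $\res W-u$ lies in $\g_{+*}$ and equals $c_{+*}$ plus a term independent of $c$. Similarly $\delta=\res W^{ij}-u^{ij}$ lies in $\g_{*-}$ and equals $c_{*-}$ plus such a term. Choose first $c_{+*}$, and then $c_{0-}$ and $c_{--}$, so that
\[
\res W=u,\qquad \delta\in\g_{+-}.
\]
By Lemma~\ref{lem:step}(i) and~\eqref{eq:T1}, $W^j=x^{-h_j}WL_j$ lies in $\cG_\infty$ and has residue $u^j+\epsilon$ with $\epsilon\in\g_{*-}$.

By construction $W^j\Lambda=x^{h_i}W^{ij}$. By~\eqref{eq:equiv} we have $L_j^{-1}L_i\in\cG_0$, so $\Lambda\in\cG_0x^{h_j}\cG_0$. Lemma~\ref{lem:Lax} gives
\begin{gather}
\Lambda=\exp(u^{ij}_{+*}+\delta)\,x^{h_i}\exp(-u^j_{-*}-\epsilon_{--}),\label{eq:Lambda}\\
(u^{ij}-u^j-\epsilon)_{0*}=[u^j_{-*}+\epsilon_{--},\,u^{ij}_{+*}+\delta].\label{eq:defect}
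\end{gather}
Again by~\eqref{eq:equiv}, the product $\Lambda L_i'^{-1}=(L_j^{-1}L_i)(L'_jL_i'^{-1})$ lies in $\cG_0$. By~\eqref{eq:Lambda} it equals
\[
\exp(u^{ij}_{+*}+\delta)\exp(-\epsilon_{--}/x)\exp(-u^{ij}_{+*}).
\]
Hence $\epsilon_{--}=0$.

Subtract from~\eqref{eq:defect} equation~\eqref{eq:T1} for the edge from $n+e_j$ to $n+e_i+e_j$. This leaves $-\epsilon_{0-}=[u^j_{-*},\delta]$, whose $(0,0)$ component is $[u^j_{-+},\delta]=0$. Also $[u^i_{+-},\delta]=0$, since $\g_{+*}$ is abelian. But the $(0,0)$ component of~\eqref{eq:T2} is $[u^i_{+-},u^j_{-+}]=h_i-h_j$. By the Jacobi identity,
\[
2\delta=[h_i-h_j,\delta]=\bigl[[u^i_{+-},u^j_{-+}],\delta\bigr]=0.
\]
Now~\eqref{eq:Lambda} reads $\Lambda=L'_i$.
\end{proof}

\begin{Cor}\label{cor:wave}
For a solution on $\ZZ^m$ or on $\ZZ^m_{\geq0}$, the linear problem~\eqref{eq:lin} has a unique solution with values in $\cG$ and $\Psi(0)=1$. The coset $\Psi(n)\cG_0$ depends only on $|n|$.
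\end{Cor}
\begin{proof}
Existence follows from Theorem~\ref{th:flat}. By~\eqref{eq:equiv} we have $\Psi(n+e_i)\cG_0=\Psi(n+e_j)\cG_0$, and such moves connect any two points with the same $|n|$.
\end{proof}

\subsection{Solutions in the orthant}
Consider the following condition on a function $u\colon\ZZ^m_{\geq0}\to\g$:
\begin{equation}\label{eq:B}
\text{for every $n$, $u(n)$ has zero component in }\ker(\ad h_n+|n|).
\end{equation}
For $n=0$ it says that $u(0)=0$. For $n\neq0$ the eigenspace is the intersection of the $\g^j_-$ over all $j$ with $n_j>0$. In Example~\ref{ex:ass} the condition concerns only the coordinate axes.

\begin{Th}\label{th:orthant}
The map $f\mapsto u$ of Theorem~\ref{th:Toda} is a bijection from the set of perfect series onto the set of solutions of the Toda system on $\ZZ^m_{\geq0}$ that satisfy~\eqref{eq:B}. Its inverse is given by $f_k=u((k+1)e_1)_+$.
\end{Th}
\begin{proof}
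We first check~\eqref{eq:B} at any normal index $n$ of any series. We have $\Psi(0)=1$, so let $N=|n|\geq1$. By~\eqref{eq:RH},
\[
\dot\Psi\Psi^{-1}=\dot f+e^f\bigl(Nh+x^{Nh}\dot RR^{-1}x^{-Nh}\bigr)e^{-f}=h_n+x^{h_n}\dot WW^{-1}x^{-h_n}.
\]
The middle expression has no powers of $x$ below $x^{1-N}$. In the right one, the coefficient of $x^{-N-1}$ in the eigenspace $\ker(\ad h_n+N)$ is the corresponding component of $-u(n)$. So that component is zero.

Next, put $f_{<N}=\sum_{k<N}f_kx^k$. The loop $\exp(f_{<N})x^{Nh}$ satisfies~\eqref{eq:RH} for $n=Ne_1$, and its $W$ has residue $f_{N-1}$. This gives the formula for the inverse, and hence injectivity.

Now let $u$ be a solution satisfying~\eqref{eq:B}. Define $f$ by the stated formula, and take $\Psi$ from Corollary~\ref{cor:wave}. By~\eqref{eq:B} we have $L_1(ke_1)=e^{f_k}x^h$. Therefore $\Psi(Ne_1)=\exp(f_{<N})x^{Nh}\in e^fx^{Nh}\cG_0$. By Corollary~\ref{cor:wave}, the second condition in~\eqref{eq:RH} holds for all $n$.

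We show by induction on $|n|$ that $W(n)=x^{-h_n}\Psi(n)$ lies in $\cG_\infty$ and has residue $u(n)$. This is clear for $n=0$. Let $n\neq0$. For each $j$ with $n_j>0$ apply Lemma~\ref{lem:step}(i) and~\eqref{eq:T1} to the edge from $n-e_j$ to $n$. We get $W(n)\in\cG_\infty$ and $\res W(n)-u(n)\in\g^j_-$. So $n$ is normal for $f$ by Proposition~\ref{prop:solution}, and the difference $\res W(n)-u(n)$ lies in $\ker(\ad h_n+|n|)$. Both of its terms have zero component there, by the first step and by~\eqref{eq:B}. Hence they are equal.
\end{proof}

\subsection{Solutions on the whole lattice}
We now allow data at infinity as well as at zero. \emph{Two-point data} consist of $W_\infty\in\cG_\infty$ and automorphisms $g_N\in\cA((x))$, $N\in\ZZ$, with $g_N^{-1}g_{N+1}\in\cG_0x^h\cG_0$. The associated problem is to find $\Psi(n)\in\cG$ such that
\begin{equation}\label{eq:two}
W(n):=x^{-h_n}W_\infty\Psi(n)\in\cG_\infty,\qquad g_{|n|}^{-1}\Psi(n)\in\cG_0.
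\end{equation}
As before there is at most one solution. The problem~\eqref{eq:RH} is the case $W_\infty=1$, $g_N=e^fx^{Nh}$.

\begin{Th}\label{th:general}
A function $u\colon\ZZ^m\to\g$ solves the Toda system if and only if there are two-point data for which~\eqref{eq:two} is solvable at every $n$ and $u(n)=\res W(n)$.
\end{Th}
\begin{proof}
The proof of Theorem~\ref{th:Toda}, with $R(n)=g_{|n|}^{-1}\Psi(n)$, gives the `if' part. Conversely, let $u$ be a solution. Take $\Psi$ from Corollary~\ref{cor:wave} and put $g_N=\Psi(Ne_1)$. The conditions at zero then hold, and it remains to construct $W_\infty$.

Let $X=\prod_i[p_i,q_i]\subset\ZZ^m$ be a box containing $0$. We say that $W_X\in\cG_\infty$ \emph{fits} $X$ if $W(n)=x^{-h_n}W_X\Psi(n)$ lies in $\cG_\infty$ and has residue $u(n)$ for all $n\in X$. The loop $e^{u(0)/x}$ fits $\{0\}$.

Suppose that $W_X$ fits $X$. Let $X'=X\cup F$ be obtained by increasing $q_j$ by one, where $F$ is the new face. By Lemma~\ref{lem:step}(i) and~\eqref{eq:T1}, for $n\in F$ we have $W(n)\in\cG_\infty$ and
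\[
\epsilon(n):=\res W(n)-u(n)\in\g^j_-.
\]
On $X$ we have $\epsilon=0$. Consider an edge from $n$ to $n+e_i$ inside $F$. Since $W(n)L_i(n)=x^{h_i}W(n+e_i)$, Lemma~\ref{lem:Lax} expresses $L_i(n)$ through the residues of these two loops. By~\eqref{eq:LAB} the loop $L_i(n)$ determines both exponents in~\eqref{eq:lin}. Comparing the two expressions, and using~\eqref{eq:T1}, we obtain
\[
\epsilon(n)^i_-=0,\qquad \epsilon(n+e_i)^i_+=0,\qquad \epsilon(n+e_i)^i_0=\epsilon(n)^i_0.
\]
Fix a weight $\alpha$ with $\alpha_j=-1$, and let $\mu_\alpha$ be the minimum of $\alpha\cdot n$ on $X'$. By the relations above, the component $\epsilon(n)_\alpha$ vanishes unless $n_i$ is maximal for each $i$ with $\alpha_i=-1$ and minimal for each $i$ with $\alpha_i=1$. It does not depend on the remaining coordinates. In other words, it equals a constant $c_\alpha$ where $\alpha\cdot n=\mu_\alpha$, and is zero elsewhere on $X'$. Put
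\[
\xi=\sum_{\alpha_j=-1}c_\alpha x^{\mu_\alpha-1},\qquad W_{X'}=e^{-\xi}W_X.
\]
For $n\in X'$ we have
\[
x^{-h_n}\xi x^{h_n}=\sum_{\alpha_j=-1} c_\alpha x^{\mu_\alpha-\alpha\cdot n-1}=\epsilon(n)/x+O(x^{-2}),
\]
so $W_{X'}$ fits $X'$. Since $(q_j+1)e_j\in X'$, we have $\mu_\alpha\leq-q_j-1$, and hence $W_{X'}-W_X=O(x^{-q_j-2})$.

Decreasing $p_j$ by one is treated in the same way, with Lemma~\ref{lem:step}(ii) and the weights with $\alpha_j=1$. The correction is then $O(x^{p_j-2})$. Exhaust $\ZZ^m$ by such steps. The loops $W_X$ converge $x^{-1}$-adically to some $W_\infty\in\cG_\infty$. Multiplication by Laurent polynomials is continuous, so $W_\infty$ fits every box.
\end{proof}

\section{Conclusion and open problems}
We have posed and solved the Hermite--Pad\'{e} problem for series in a Jordan pair, derived its Toda system and Paszkowski constraint, and described all solutions of that system on the full lattice. The associative theory is the special case of the matrix Lie algebra. The same formulas apply to octonions, to the Albert algebra, and to the minuscule modules of $E_6$ and $E_7$.

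Our results are formal, and outside the associative case they are proved in characteristic zero only. It is natural to look for classes of series, such as Markov functions in Euclidean Jordan algebras, for which the approximants converge. Proposition~\ref{prop:generic} gives perfect series only generically, so explicit exceptional counterparts of Hermite's exponentials would be of interest.

Finally, the Lie algebras $G_2$, $F_4$ and $E_8$ have no non-trivial $3$-gradings. For $5$-gradings the logarithmic derivative in Lemma~\ref{lem:Lax} need not be constant, and we do not know an equally simple form of the resulting system.

\end{document}
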